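\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Ot}{\tilde{O}}

\begin{document}
\pagestyle{headings}

\title{Faster Exact Retiming and a Matching Conditional Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give an algorithm for retiming a synchronous circuit to its exact minimum clock
period. If the circuit has $n$ gates, $m$ wires, and integer gate delays of at most
$D$, the algorithm takes $\Ot(m(nD)^{1/2})$ expected time, and its answer is always
correct. For bounded delays this improves the $\Ot(nm)$ bound of Leiserson and Saxe by
a factor of about $n^{1/2}$. To our knowledge no subquadratic bound was known for
sparse circuits, even if all delays are 1 or 2. The main step is to replace the
timing constraints on all pairs of gates by a smaller equivalent system with extra
variables. The same system lets us minimize the number of registers subject to a given
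period in almost the same time. Under the All-Nodes $k$-Cycle Hypothesis, we show that
our exponent is optimal on sparse circuits for the whole range $2 \le D \le n$. Thus
the exponent is 1 for unit delays, $3/2$ for delays 1 and 2, and 2 for delays as large
as $n$, where the algorithm of Leiserson and Saxe is essentially optimal.
\end{abstract}

\section{Introduction} \label{sec:intro}

We study two problems about moving the registers of a synchronous circuit: making the
clock period as small as possible, and making the number of registers as small as
possible subject to a given period. Both require deciding whether a given period can
be achieved. We give a faster way to decide this, and we show that on sparse circuits
any further polynomial improvement would refute a known hypothesis about short cycles.

A {\em circuit} is a directed graph with $n$ vertices, called {\em gates}, and $m$
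arcs. Each gate $v$ has an integer {\em delay} $d(v) \ge 0$. Each arc $(u,v)$ holds an
integer number $w(u,v) \ge 0$ of {\em registers}, and every cycle holds at least one
register. We allow paths to repeat gates and arcs. For a path $P$, we denote by $w(P)$
its number of registers and by $d(P)$ the total delay of its gates, including both
ends. The {\em period} of the circuit is the maximum delay of a register-free path. A
{\em retiming} is an integer function $r$ on the gates such that
\[
 w_r(u,v) = w(u,v) + r(u) - r(v)
\]
is non-negative for every arc; the retimed circuit has register counts $w_r$. (Our $r$
is the negative of the customary lag.) We denote the largest gate delay by $D$ and the
sum of all gate delays by $\Lambda$, so that $\Lambda \le nD$. We assume that
$n \ge 2$, that $D \ge 1$, that no gate is isolated, and that delays and register
counts are polynomial in $m$. The notation $\Ot$ hides factors polylogarithmic in $m$.

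Retiming for minimum period goes back to Leiserson, Rose, and Saxe \cite{LRS83}.
Leiserson and Saxe \cite{LS91} showed how to test a given period in $O(nm)$ time and
how to find the minimum in $O(nm\log n)$ time, even for real delays. They also reduced
register minimization to a minimum-cost flow problem with up to $n^2$ arcs.
Papaefthymiou \cite{Pap94} obtained a bound of $O(nm\log D)$ for integer delays and a
bound of $O(n^{1/2}m\log n)$ for unit delays. He also gave an $\Ot(n^{1/2}m)$-time
algorithm whose period is within $D$ of the minimum. Deokar and Sapatnekar \cite{DS95}
obtained a similar guarantee by way of clock skew optimization. Shenoy and Rudell
\cite{SR94} and Zhou \cite{Zhou08} developed exact methods that are efficient in
practice but do not lower the worst-case bound.

Recent work on shortest paths improves some of these results. With unit delays, testing
a period is one shortest path problem, with negative weights, on the circuit itself.
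It therefore takes $\Ot(m)$ time by the algorithm of Bernstein et al.\ \cite{BNW22} or
its deterministic successors \cite{HJS25,Li25}. With unequal delays, the standard
formulation has a constraint for each pair of gates. Faster algorithms for all-pairs
shortest paths \cite{AV26} can help to compute these constraints if the circuit is
dense, but on a sparse circuit merely listing them can take $\Omega(nm)$ time. We know
of no exact algorithm that is subquadratic on sparse circuits with delays 1 and 2, and
of no lower bound that explains the difficulty.

We avoid listing the constraints. If the target period $c$ is small, we represent them
by a graph of size $O(mc)$ that counts delay along paths. If $c$ is large, a path that
violates the period contains a large share of the total delay. We then search forward
and backward from a few random gates, and represent all the constraints through each
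such gate by a graph of size $O(n)$. The result is an expected time bound of
$\Ot(m\min\{c,\Lambda/c\})$, which is $\Ot(m\Lambda^{1/2})$. Sampling vertices to hit
long paths is a technique of Ullman and Yannakakis \cite{UY91}, and balancing it
against a separate method for short paths is familiar from other problems, such as
replacement paths \cite{RZ12}. Our lower bound shows that for retiming this balance is
the right one, assuming the All-Nodes $k$-Cycle Hypothesis of Abboud et al.\
\cite{ADLV23}.

Five sections follow. Section \ref{sec:method} describes a general way to test a period
and proves it correct. Section \ref{sec:small} constructs the two small graphs that
make the test fast. Section \ref{sec:impl} supplies the remaining details and bounds
the time to find the minimum period. Section \ref{sec:area} extends the algorithm to
register minimization. Section \ref{sec:lower} proves the lower bound and mentions some
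open problems.

\section{Retiming via Constraint Graphs} \label{sec:method}

Fix an integer $c$. A retiming {\em meets} $c$ if the retimed circuit has period at
most $c$. No retiming meets $c$ if $c < D$, so assume $c \ge D$. Call a path {\em long}
if its delay exceeds $c$. A retiming $r$ meets $c$ if and only if $w_r(P) \ge 1$ for
every long path $P$. If $P$ leads from $u$ to $v$, then $w_r(P) = w(P) + r(u) - r(v)$,
so this condition reads
\begin{equation} \label{eq:long}
 r(v) \le r(u) + w(P) - 1.
\end{equation}
Retiming does not change the number of registers on a closed path. In particular, the
register-free arcs of a retimed circuit form an acyclic graph. The {\em arrival time}
$A(v)$ of a gate $v$ is the maximum delay of a path in this graph that ends at $v$. One
pass in topological order computes all arrival times, and hence the period, in $O(m)$
time.

A {\em constraint graph} is a directed graph with integer arc weights that contains the
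circuit, with weights $w$, and possibly other vertices and arcs. Its {\em size} is its
number of vertices and arcs. A {\em potential} is an integer function $p$ on its
vertices such that $p(y) \le p(x) + \ell$ for every arc $(x,y)$ of weight $\ell$. The
restriction of a potential to the gates is a retiming. A constraint graph is {\em
sound} if every retiming that meets $c$ extends to a potential. It is {\em complete} if
every potential restricts to a retiming that meets $c$.

We use the following result \cite{HJS25,Li25}. Given a graph of size $M$ with integer
weights of magnitude polynomial in $M$, a deterministic algorithm finds either a
negative cycle or the distances from a given source in $M(\log M)^{O(1)}$ time. By
adding a source with a zero-weight arc to every vertex, we can find a potential, or
determine that there is none, in the same time. All our graphs have polynomially
bounded weights.

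To {\em test} $c$, build a sound constraint graph, possibly making random choices, and
look for a potential. If there is none, report that $c$ cannot be met. Otherwise,
restrict the potential to the gates and compute the period of the retimed circuit. If
the period is at most $c$, return the retiming. If not, start again with new random
choices.

\begin{theorem} \label{thm:test}
Any answer given by the test is correct.
\end{theorem}

\begin{proof}
A retiming is returned only after its period has been checked. If some retiming meets
$c$, then every sound constraint graph has a potential, so the test cannot report that
$c$ cannot be met. \qed
\end{proof}

\begin{lemma} \label{lem:test-time}
Suppose the constraint graph has size at most $M$, polynomial in $m$, takes $\Ot(M)$
time to build, and is complete with probability at least $1/2$. Then the test takes
$\Ot(M)$ expected time.
\end{lemma}

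\begin{proof}
Each attempt takes $\Ot(M)$ time. An attempt whose graph is complete is the last, so
the expected number of attempts is at most two. \qed
\end{proof}

\section{Small Constraint Graphs via Counting and Sampling} \label{sec:small}

Our first constraint graph, the {\em counting graph}, is meant for small $c$. As in the
usual dynamic program for paths with two costs, it records the delay accumulated so
far. Add to the circuit a vertex $[v,a]$ for each gate $v$ and each integer $a$ with
$d(v) \le a \le c$. Add arcs of three kinds:

\medskip
\noindent {\bf Start.} For each gate $v$, an arc from $v$ to $[v,d(v)]$ of weight $0$.

\noindent {\bf Continue.} For each circuit arc $(u,v)$ and each vertex $[u,a]$ with
$a + d(v) \le c$, an arc from $[u,a]$ to $[v,a+d(v)]$ of weight $w(u,v)$.

\noindent {\bf Overflow.} For each circuit arc $(u,v)$ and each vertex $[u,a]$ with
$a + d(v) > c$, an arc from $[u,a]$ to $v$ of weight $w(u,v) - 1$.
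\medskip

\noindent This graph has size $O(mc)$ and takes $O(mc)$ time to build.

\begin{lemma} \label{lem:count}
The counting graph is sound and complete.
\end{lemma}

\begin{proof}
Let $r$ be a retiming that meets $c$, with arrival times $A$. Extend $r$ by setting
$p([v,a]) = r(v)$ if $a \le A(v)$ and $p([v,a]) = r(v) + 1$ otherwise. Start arcs are
satisfied since $d(v) \le A(v)$. Consider the arc out of $[u,a]$ that comes from a
circuit arc $(u,v)$. If $w_r(u,v) \ge 1$ or $a > A(u)$, then
$p([u,a]) + w(u,v) \ge r(v) + 1$, which suffices for an arc of either kind. Otherwise
$a + d(v) \le A(u) + d(v) \le A(v) \le c$. In this case the arc is a continue arc, and
$p([v,a+d(v)]) = r(v) = p([u,a]) + w(u,v)$. Thus the graph is sound.

Now let $r$ be the restriction of a potential. Given a long path, let $P$ be its
shortest long prefix, leading from $u$ to $v$. Since $c \ge D$, $P$ has at least one
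arc. Following $P$ in the counting graph gives a start arc, zero or more continue arcs,
and an overflow arc. These form a path from $u$ to $v$ of weight $w(P) - 1$. Hence
(\ref{eq:long}) holds, and $P$ has a register after retiming. Thus the graph is
complete. \qed
\end{proof}

Our second constraint graph is meant for large $c$. It uses two quantities introduced
by Leiserson and Saxe \cite{LS91}. If $v$ is reachable from $u$, let $W(u,v)$ be the
minimum number of registers on a path from $u$ to $v$, and let $\Delta(u,v)$ be the
maximum delay of such a path with exactly $W(u,v)$ registers. A path that attains both
values is {\em critical}. A path with $W(u,v)$ registers is simple, because every cycle
holds a register.

Choose a set of gates, called {\em hubs}. For each hub $s$, search backward to find
$W(u,s)$ and $\Delta(u,s)$ for every gate $u$ that reaches $s$, and search forward to
find $W(s,v)$ and $\Delta(s,v)$ for every gate $v$ reachable from $s$. Joining critical
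paths from $u$ to $s$ and from $s$ to $v$ gives a long path exactly when
\begin{equation} \label{eq:hub}
 \Delta(u,s) > c + d(s) - \Delta(s,v).
\end{equation}
There may be $\Omega(n^2)$ such pairs $u,v$. But (\ref{eq:hub}) compares a number that
depends only on $u$ with a threshold that depends only on $v$, so one sorted list can
represent all the pairs.

To build the {\em hub graph}, start with the circuit. For each hub $s$, add a vertex
$\langle s,a\rangle$ for each distinct value $a$ of $\Delta(u,s)$, and add arcs of three
kinds:

\medskip
\noindent {\bf Enter.} For each gate $u$ that reaches $s$, an arc from $u$ to
$\langle s,\Delta(u,s)\rangle$ of weight $W(u,s)$.

\noindent {\bf Descend.} For each two consecutive values $a > a'$, an arc from
$\langle s,a\rangle$ to $\langle s,a'\rangle$ of weight $0$.

\noindent {\bf Leave.} For each gate $v$ reachable from $s$, an arc from
$\langle s,a\rangle$ to $v$ of weight $W(s,v) - 1$, where $a$ is the least value greater
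than $c + d(s) - \Delta(s,v)$. If there is no such value, omit the arc.
\medskip

\noindent With $h$ hubs, this graph has size $O(m + hn)$.

\begin{lemma} \label{lem:hub}
The hub graph is sound. It is complete if, for every pair $u,v$ with $\Delta(u,v) > c$,
some critical path from $u$ to $v$ contains a hub.
\end{lemma}

\begin{proof}
Let $r$ be a retiming that meets $c$. Extend $r$ by setting
\[
 p(\langle s,a\rangle) = \min\{\, r(u) + W(u,s) : \Delta(u,s) \ge a \,\}.
\]
Enter and descend arcs are satisfied by definition. Consider a leave arc from
$\langle s,a\rangle$ to $v$, and let $u$ attain the minimum. Then (\ref{eq:hub}) holds,
so there is a long path from $u$ to $v$ with $W(u,s) + W(s,v)$ registers. By
(\ref{eq:long}), $r(v) \le p(\langle s,a\rangle) + W(s,v) - 1$. Thus the graph is
sound.

Now assume the condition on hubs, and let $r$ be the restriction of a potential.
Suppose that some long path $P$ from $u$ to $v$ has $w_r(P) = 0$. Retiming changes the
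register counts of all paths from $u$ to $v$ by the same amount and leaves them
non-negative. Hence $w(P) = W(u,v)$, and $\Delta(u,v) \ge d(P) > c$. Let $Q$ be a
critical path from $u$ to $v$ that contains a hub $s$. The parts of $Q$ before and
after $s$ have the fewest possible registers, so
\[
 W(u,s) + W(s,v) = w(P), \qquad \Delta(u,s) + \Delta(s,v) - d(s) \ge d(Q) > c.
\]
The inequality is (\ref{eq:hub}). It implies that hub $s$ has a leave arc into $v$, from
a vertex $\langle s,a\rangle$ with $a \le \Delta(u,s)$. Entering from $u$, descending,
and leaving to $v$ gives a path of weight $w(P) - 1$. Hence $w_r(P) \ge 1$, a
contradiction. \qed
\end{proof}

It remains to choose the hubs. Make $h = \lceil 3(\Lambda/c)\ln n\rceil$ independent
draws, each of which selects gate $v$ with probability $d(v)/\Lambda$.

\begin{lemma} \label{lem:sample}
With this choice of hubs, the hub graph is complete with probability at least
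$1 - 1/n$.
\end{lemma}

\begin{proof}
Fix one critical path for each pair $u,v$ with $\Delta(u,v) > c$. Such a path is simple
and long, so one draw selects a gate on it with probability greater than $c/\Lambda$.
All draws miss it with probability at most $e^{-hc/\Lambda} \le n^{-3}$. There are at
most $n^2$ pairs. Apply Lemma \ref{lem:hub}. \qed
\end{proof}

\section{Implementation} \label{sec:impl}

We now describe how to do the searches from the hubs and how to choose the periods to
be tested.

To search forward from a hub $s$, first compute $W(s,v)$ for all reachable $v$ by
Dijkstra's algorithm. Call an arc $(u,v)$ between reachable gates {\em tight} if
$W(s,v) = W(s,u) + w(u,v)$. A path from $s$ has the fewest possible registers if and
only if all its arcs are tight. A cycle of tight arcs would hold no register, so the
tight arcs form an acyclic graph. Compute $\Delta(s,v)$ for all $v$ by a longest path
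computation on this graph in topological order. The backward search is symmetric. Sort
the values $\Delta(u,s)$ and find the tail of each leave arc by binary search. The time
per hub is $O(m\log n)$.

To test a period $c$ with $D \le c \le \Lambda$, use the counting graph if
$c \le \Lambda^{1/2}$ and the hub graph otherwise. Larger periods need no test, since a
register-free path is simple and so has delay at most $\Lambda$.

\begin{theorem} \label{thm:decide}
For $D \le c \le \Lambda$, finding a retiming that meets $c$, or determining that there
is none, takes $\Ot(m\min\{c,\Lambda/c\})$ expected time.
\end{theorem}

\begin{proof}
The size and construction time are $O(mc)$ for the counting graph and
$\Ot(m\Lambda/c)$ for the hub graph. Combine Theorem \ref{thm:test} with Lemmas
\ref{lem:test-time}--\ref{lem:sample}. \qed
\end{proof}

The minimum period $c^*$ is an integer between $D$ and $\Lambda$. Ordinary binary search
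finds it in $\Ot(m\Lambda^{1/2})$ time, but we do better on easy instances by
approaching it from both ends. In round $i = 0,1,2,\ldots$, test $2^i$ and
$\lfloor\Lambda/2^i\rfloor$. Stop as soon as the first can be met or the second cannot.
Then do a binary search among the values not yet excluded.

\begin{theorem} \label{thm:min}
Finding a retiming of minimum period takes $\Ot(m\min\{c^*,\Lambda/c^*\})$ expected
time. This is $\Ot(m\Lambda^{1/2})$, and hence $\Ot(m(nD)^{1/2})$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:decide}, round $i$ takes $\Ot(2^i m)$ expected time. If round $0$ is
the last, then $c^* = 1$ and we are done. Suppose the last round is $i \ge 1$. Since
round $i-1$ was not the last, $2^{i-1} < c^* \le \Lambda/2^{i-1}$. Hence
$2^i \le 2\min\{c^*,\Lambda/c^*\}$, which bounds the time for all the rounds. After round
$i$ we know either that $2^{i-1} < c^* \le 2^i$ or that
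$\Lambda/2^i < c^* \le \Lambda/2^{i-1}$. The binary search therefore tests $O(\log m)$
periods, each within a factor of two of $c^*$. \qed
\end{proof}

\section{Minimization of Registers} \label{sec:area}

A sound and complete constraint graph describes all the retimings that meet $c$, so we
can also optimize over them. We apply the duality argument of Leiserson and Saxe
\cite{LS91} to our graphs. For a gate $v$, let $b(v)$ be its out-degree minus its
in-degree in the circuit; for any other vertex $x$, let $b(x) = 0$. A retiming $r$
changes the total number of registers by $\sum_v b(v)r(v)$. A {\em flow} is a
non-negative function $f$ on the arcs of the constraint graph whose net outflow at each
vertex $x$ is $b(x)$. Its {\em cost} is the sum over all arcs of flow times weight.
Sending one unit along each circuit arc gives a flow.

To minimize the number of registers subject to period $c$, build a constraint graph as
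in Section \ref{sec:impl}. If it has a negative cycle, report that $c$ cannot be met.
Otherwise, find a minimum-cost flow $f$. For each arc with positive flow, add the
reverse arc with the opposite weight. Find a potential of the enlarged graph and
restrict it to the gates. If the resulting retiming meets $c$, return it. If not, start
again.

We need one more known result: a minimum-cost flow in a graph of size $M$, with
polynomially bounded integer demands, costs, and capacities, can be found
deterministically in $M^{1+o(1)}$ time \cite{BCK23}. (The first such bound, by Chen et
al.\ \cite{CKL22}, was randomized.)

\begin{theorem} \label{thm:area}
For $D \le c \le \Lambda$, this method finds a retiming with the fewest registers among
those that meet $c$, or correctly reports that none meets $c$. Its expected time is
$(m\min\{c,\Lambda/c\})^{1+o(1)}$.
\end{theorem}

\begin{proof}
A report that $c$ cannot be met is correct by soundness. Suppose there is no negative
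cycle. Then some minimum-cost flow is acyclic. Since the total supply is at most $m$,
this flow is at most $m$ on each arc. We may thus give each arc capacity $m$ when
computing $f$, and $f$ is still optimal without capacities. It follows that the
enlarged graph has no negative cycle, so it has a potential.

Every potential $p$ of the original constraint graph satisfies
\[
 \sum_x b(x)p(x) = \sum_{(x,y)} f(x,y)\,(p(x) - p(y)) \ge -\mathrm{cost}(f).
\]
A potential of the enlarged graph attains equality, because $p(y) - p(x)$ equals the
weight of $(x,y)$ whenever $f(x,y) > 0$. By soundness, its restriction uses no more
registers than any retiming that meets $c$. If this restriction meets $c$, it is
optimal. It does meet $c$ whenever the graph is complete, so the expected number of
attempts is at most two. \qed
\end{proof}

\section{Lower Bounds and Remaining Questions} \label{sec:lower}

On sparse circuits our bound is $\Ot(m^{3/2}D^{1/2})$. It reaches the bound of Leiserson
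and Saxe when $D$ is about $m$. We shall show that its exponent cannot be lowered
anywhere in the range $2 \le D \le m$, assuming the following hypothesis.

The input to the {\em All-Nodes $k$-Cycle} problem is a directed graph whose vertices
are partitioned into classes $V_1,\ldots,V_k$, with each arc leading from one class to
the next in cyclic order. The question is whether every vertex of $V_1$ is on a cycle
of $k$ arcs. The {\em All-Nodes $k$-Cycle Hypothesis} \cite{ADLV23} states that for no
$\delta > 0$ can this problem be solved for all $k \ge 3$ in $O(n^{2-\delta})$ time on
graphs with $n$ vertices and $n^{1+o(1)}$ arcs. Our reduction is deterministic. To rule
out randomized algorithms, we read the hypothesis as covering bounded-error randomized
algorithms.

It is convenient to specify a retiming by giving times to the gates, as in the
mixed-integer formulation of \cite{LS91}. Assume all delays are positive. A {\em
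schedule} gives each gate $v$ an integer {\em start time} $x(v)$, and hence a {\em
finish time} $x(v) + d(v)$, subject to two conditions. First, no multiple of $c$ lies
strictly between the start and finish times of a gate. Second, every arc $(u,v)$
satisfies $x(v) \ge x(u) + d(u) - c\,w(u,v)$.

\begin{lemma} \label{lem:schedule}
If a circuit has a schedule, then some retiming meets $c$.
\end{lemma}

\begin{proof}
Write $x(v) = z(v) - c\,r(v)$ with $r(v)$ an integer and $0 \le z(v) < c$. The first
condition says that $z(v) + d(v) \le c$. The second says that
$z(v) + c\,w_r(u,v) \ge z(u) + d(u)$. Since $z(v) < c$, this gives $w_r(u,v) \ge 0$.
Summing it along a register-free path that ends at $v$ shows that the delay of the path
is at most $z(v) + d(v) \le c$. \qed
\end{proof}

The basic part of our construction is a path of gates that needs an extra unit of time
at just one phase of the clock. Fix $D \ge 2$. A {\em run} of delay $a \ge 0$ is a path
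of $\lceil a/(D-1)\rceil$ gates, with delays between $1$ and $D - 1$ that sum to $a$.
Let $T$ and $\phi$ be integers such that
\begin{equation} \label{eq:line}
 T \le c, \qquad c - T + D - 1 \le \phi \le c - D + 1.
\end{equation}
A {\em $(T,\phi)$-line} is a register-free path that consists of a run of delay
$c - \phi - D + 1$, then a {\em big gate} of delay $D$, and then a run of delay
$T + \phi - c - D + 1$. By (\ref{eq:line}) both runs have non-negative delay. The total
delay of the line is $T - D + 2 \le c$, and it has $O(c/D)$ gates. In what follows, all
congruences are modulo $c$.

\begin{lemma} \label{lem:line}
For any integer $\tau$, a $(T,\phi)$-line has a schedule that starts no earlier than
$\tau$ and finishes by $\tau + T + 1$ if $\tau \equiv \phi$, and by $\tau + T$
otherwise.
\end{lemma}

\begin{proof}
Schedule the gates one immediately after another from time $\tau$. If a gate would have
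a multiple of $c$ strictly between its start and finish, let it wait and start at that
multiple. Since the total delay is at most $c$, no later gate has to wait. The wait is
less than the delay of the waiting gate. It is therefore at most $D - 2$, unless the big
gate waits exactly $D - 1$. The latter requires
$\tau + (c - \phi - D + 1) + (D - 1) \equiv 0$, that is, $\tau \equiv \phi$. Adding the
wait to the total delay $T - D + 2$ gives the lemma. \qed
\end{proof}

Let $H$ be a directed graph with layers $0,\ldots,k$, in which each arc leads from one
layer to the next. Let $q \ge 2D + k$. Suppose we are given $q$ pairs of vertices,
numbered from $0$ and not necessarily distinct, each consisting of a vertex in layer $0$
and a vertex in layer $k$. A pair is {\em connected} if $H$ has a path from its first
vertex to its second. We build a circuit with target period $c = 2q$.

Take two copies of $H$, numbered $0$ and $1$. Their vertices become gates of delay $1$,
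and their arcs hold no registers. For $0 \le j < 2q$, let $s_j$ and $t_j$ be the first
and second vertices of pair $j \bmod q$ in copy $\lfloor j/q\rfloor$. Let
$s_{2q} = s_0$. Define
\[
 \phi_j = (j \bmod q) + k + D + 1, \qquad
 T_j = \begin{cases}
   q - k - 2 & \text{if } j \in \{q-1,\,2q-1\},\\
   2q - k - 2 & \text{otherwise.}
 \end{cases}
\]
For each $j$ add a path, {\em link} $j$, that leads from $t_j$ through a new
$(c,\phi_j)$-line and then a new $(T_j,\phi_j+1)$-line to $s_{j+1}$. Put two registers on
the last arc of each link, except for link $2q - 1$, whose last arc gets one. There are
no other registers. Every cycle contains a whole link and so holds a register.

These lines satisfy (\ref{eq:line}). The upper bound on $\phi$ holds because
$\phi_j + 1 \le q + k + D + 1 \le c - D + 1$. The lower bound requires
$\phi_j \ge D - 1$ for the first line of a link. For the second, it requires
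$\phi_j + 1 \ge q + k + D + 1$ if $j \in \{q-1,2q-1\}$, and $\phi_j + 1 \ge k + D + 1$
otherwise. All three follow from the definition of $\phi_j$.

\begin{lemma} \label{lem:reduce}
Some retiming of this circuit meets $c$ if and only if some pair is not connected.
\end{lemma}

\begin{proof}
Suppose all pairs are connected. Form a closed path by following, for
$j = 0,\ldots,2q-1$ in turn, a path from $s_j$ to $t_j$ within their copy of $H$ and
then link $j$. This closed path has $4q - 1$ registers and passes through $4q$ big
gates. Divide it into $4q$ subpaths, each leading from one big gate to the next and
including both. The subpath within link $j$ has delay
\[
 D + (\phi_j - D + 1) + (c - \phi_j - D) + D = c + 1.
\]
With $\phi_{2q} = \phi_0$, the subpath from link $j$ to the next link has delay
\begin{multline*}
 D + (T_j + \phi_j - c - D + 2) + (k + 1) + (c - \phi_{j+1} - D + 1) + D \\
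 = T_j + \phi_j - \phi_{j+1} + k + 4.
\end{multline*}
This is also $c + 1$, because $\phi_j - \phi_{j+1}$ is $q - 1$ if $j \in \{q-1,2q-1\}$
and is $-1$ otherwise. Thus all $4q$ subpaths are long, and each needs its own register.
Retiming preserves the total of $4q - 1$, so no retiming meets $c$.

Conversely, suppose pair $i$ is not connected, where $0 \le i < q$. We construct a
schedule. Give {\em level} $i$ to each vertex of copy $0$ that is reachable from $s_i$
within that copy, including $s_i$. Give level $i - 1$ to all other vertices of both
copies. In particular, $t_i$ has level $i - 1$. Let a vertex of level $y$ in layer
$\ell$ of copy $e$ start at time
\[
 y + \ell - eq + D.
\]
These gates have delay $1$, so they satisfy the first condition on schedules. Levels do
not decrease along arcs within a copy, so these arcs satisfy the second.

It remains to schedule each link $j$. Let $t_j$ be in copy $e$ and have level $y$. It
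finishes at time
\[
 \tau = y + k - eq + D + 1 = \phi_j + (y - j).
\]
Let $g = 2$ if $y \equiv j$, let $g = 1$ if $y \equiv j + 1$, and let $g = 0$ otherwise.
Apply Lemma \ref{lem:line} to the first line from time $\tau$. Apply it to the second
line from time $\tau + c + 1$ if $y \equiv j$, and from time $\tau + c$ otherwise. The
second line then finishes by $\tau + c + T_j + g$. Subtracting $c$ for each register on
the last arc shows that this arc is satisfied if $s_{j+1}$ starts no earlier than
\[
 \begin{cases}
  (y - 1 + g) - q + D & \text{if } j = q - 1,\\
  (y - 1 + g) + D & \text{if } j = 2q - 1,\\
  (y - 1 + g) - eq + D & \text{otherwise.}
 \end{cases}
\]
In these three cases $s_{j+1}$ is in copy $1$, copy $0$, and copy $e$, respectively. So
in every case it suffices that $s_{j+1}$ have level at least $y - 1 + g$. We check this
as follows.

\medskip
\noindent {\bf Case 1.} $j + 1 \equiv i$: either $y = i - 1$ and $g = 2$, or $y = i$ and
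$g = 1$. Hence $y - 1 + g = i$, which is the level of $s_{j+1} = s_i$.

\noindent {\bf Case 2.} $j + 1 \not\equiv i$ and $y = i - 1$: here $y \not\equiv j$, so
$g \le 1$ and $y - 1 + g \le i - 1$. Every level is at least $i - 1$.

\noindent {\bf Case 3.} $j + 1 \not\equiv i$ and $y = i$: here $j \ne i$, because $t_i$
has level $i - 1$. Hence $g = 0$ and $y - 1 + g = i - 1$.
\medskip

\noindent Thus the circuit has a schedule, and Lemma \ref{lem:schedule} applies. \qed
\end{proof}

\begin{theorem} \label{thm:lower}
Fix $0 \le \gamma \le 1$ and $\epsilon > 0$. Under the All-Nodes $k$-Cycle Hypothesis,
no algorithm decides in $O(m^{(3+\gamma)/2-\epsilon})$ time whether a circuit can be
retimed to meet a given period, even if $m = O(n)$ and all delays are integers between
$1$ and $\max\{2,m^\gamma\}$.
\end{theorem}

\begin{proof}
Given an instance of All-Nodes $k$-Cycle, split each vertex of $V_1$ into a vertex in
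layer $0$, which keeps the outgoing arcs, and a vertex in layer $k$, which keeps the
incoming arcs. These two vertices form a pair. Call the resulting layered graph $H$,
and let $N$ be its number of vertices and arcs. The answer is yes if and only if all
pairs are connected. If $k > N^{1/2}$, some layer has fewer than $N^{1/2}$ vertices.
Searching forward and backward from each of them finds all connected pairs in
$O(N^{3/2})$ time. So assume $k \le N^{1/2}$.

Let $D = \max\{2,\lfloor N^\gamma\rfloor\}$ and $q = 3\lceil (ND)^{1/2}\rceil$. Since
$D \le N$, we have $q \ge 2D + k$. Divide the pairs into $O((N/D)^{1/2})$ groups of $q$
each, repeating a pair to fill the last group. For each group, build the circuit of
Lemma \ref{lem:reduce}. It has $O(N + q^2/D) = O(N)$ gates and arcs. The first line of
each link has delay greater than $q$, so the links have more than $2q^2/D > N$ gates,
and at least as many arcs. Hence $n$ and $m$ are $\Theta(N)$, and
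$D \le \max\{2,m^\gamma\}$.

All pairs are connected if and only if none of these circuits can be retimed to meet
$2q$. Building the circuits takes $O(N^{3/2})$ time. An algorithm with the stated bound
would decide all of them in time
\[
 O\big(N^{(1-\gamma)/2} \cdot N^{(3+\gamma)/2-\epsilon}\big) = O(N^{2-\epsilon}).
\]
If the algorithm is randomized, repeat each call $O(\log N)$ times and take the majority
answer. In either case the hypothesis fails. \qed
\end{proof}

With $\gamma = 0$, Theorems \ref{thm:min} and \ref{thm:lower} give the exponent $3/2$ for
delays 1 and 2, although unit delays take only $\Ot(m)$ time. With $\gamma = 1$, Theorem
\ref{thm:lower} rules out a bound of $O((nm)^{1-\epsilon})$ for general delays. The lower
bound also applies to register minimization, which includes deciding whether the given
period can be met. Under the same hypothesis, then, the worst-case exponent in Theorem
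\ref{thm:area} is optimal on sparse circuits as well.

Our algorithms use randomness only to choose the hubs. A deterministic way to find
$\Ot(\Lambda/c)$ hubs that satisfy Lemma \ref{lem:hub} in $\Ot(m\Lambda/c)$ time would
make all our upper bounds deterministic. We do not know of one.

The lower bound leaves two questions. It concerns sparse circuits, and on dense ones
fast matrix multiplication might improve Theorem \ref{thm:min}. It also rests on the
hardness of deciding whether {\em every} vertex of a class is on a short cycle. We do not
know whether it follows from the hardness of deciding whether {\em some} vertex is.

\end{document}
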